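\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title{Non-openness of partial nefness for line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{ques}[theo]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{divisor}{Divisors}
\newtheorem*{bundle}{Projective bundles}
\newtheorem{step}{Step}
\newtheorem{stepb}{Step}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}

\begin{abstract}
A line bundle is nef exactly when its class is a limit of ample classes. We study the corresponding condition for Totaro's $q$-ample classes, and we prove that for every $q\geq 1$ it is not Zariski open in smooth complex projective families. For large $q$ we give such families whose fibers are Fano manifolds. In particular the $q$-ample cones of Fano manifolds, unlike their nef and pseudo-effective cones, need not be constant on any open subset of the base. The case $q=0$ remains open.
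\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{secintro}

All varieties in this paper are defined over $\mathbb{C}$.

Ampleness is an open condition in projective families. It follows that a line bundle which is nef on one fiber is nef on the very general fiber (see \cite[Section 1.4]{lazarsfeld}). It is a well-known problem whether ``very general'' can be replaced by ``general''. The same problem arises for partial positivity. A line bundle is {\it $q$-ample} if its high powers kill the cohomology of any given coherent sheaf in degrees greater than $q$, and Totaro \cite{totaro} proved that this is also a Zariski open condition. We call a line bundle {\it $q$-almost ample} if its class lies in the closure of the $q$-ample cone. Thus $0$-almost ample means nef.

\begin{ques}\label{quesopen}
Let $X\to S$ be a smooth projective morphism with connected fibers, let $L$ be a Cartier divisor on $X$, and let $q\geq0$ be an integer. Suppose that $L_s$ is $q$-almost ample for very general $s\in S$. Is $L_s$ then $q$-almost ample for all $s$ in a non-empty Zariski open subset of $S$?
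\end{ques}

A case of special interest is when the fibers are Fano manifolds, say of dimension $n$. Here the answer is positive at both ends of the range of $q$. The nef cone is locally constant by Wi\'sniewski \cite{wisniewski}, which settles $q=0$. The pseudo-effective cone is locally constant as well (see de Fernex and Hacon \cite{dfh}), and it determines the $(n-1)$-ample cone.

In this paper we answer Question \ref{quesopen} in the negative for every $q\geq1$, and we show that the Fano condition does not help. Our main result is as follows.

\begin{theo}\label{thmmain}
For every integer $q\geq1$ there are a smooth projective morphism $X\to S$ with connected fibers onto a smooth curve and a Cartier divisor $L$ on $X$ such that the set
$$\{s\in S \mid L_s \text{ is not $q$-almost ample}\}$$
is countable and dense in $S$ for the Euclidean topology. Moreover,
\begin{enumerate}
\item[(1)] for every $q\geq1$ there is such a family with fibers of dimension $q+4$, and
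\item[(2)] for every sufficiently large $q$ there is such a family whose fibers are Fano manifolds.
\end{enumerate}
\end{theo}

Theorem \ref{thmmain} has the following consequence for cones of divisors.

\begin{coro}\label{corcones}
For every sufficiently large $q$ there is a smooth family $X\to S$ of Fano manifolds over a smooth curve whose $q$-ample cones are not locally constant on any non-empty Euclidean open subset of $S$. There is a Cartier divisor $L$ on $X$ for which the threshold
$$\epsilon(s)=\inf\{\epsilon\geq0\mid L_s-\epsilon K_{X_s}\text{ is $q$-ample}\}$$
takes infinitely many values.
\end{coro}

Totaro also introduced a weaker numerical condition: $L$ is {\it $q$-nef} if $-L$ is not big on any subvariety of dimension $q+1$. This condition is not open either.

\begin{theo}\label{thmqnef}
For every integer $q\geq2$ there are a smooth projective morphism $X\to S$ onto a smooth curve, with connected fibers of dimension $q+3$, and a Cartier divisor $L$ on $X$ such that the set of $s\in S$ for which $L_s$ is not $q$-nef is countable and dense in $S$ for the Euclidean topology.
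\end{theo}

We emphasize that we do not solve the classical case $q=0$ of Question \ref{quesopen}. We also leave open the Fano case for small $q\geq1$, and the case $q=1$ of Theorem \ref{thmqnef}.

Let us compare these results with earlier work. The closest result is due to Lesieutre \cite{lesieutre}. He found an $\mathbb{R}$-divisor on the family of blow-ups of $\PP^2$ at ten points which is nef on the very general fiber but not on a countable union of hypersurfaces of the base. His class is irrational. We use the same surfaces and the same mechanism, namely $(-2)$-classes which become effective on special fibers. For line bundles, nefness is known not to be open in positive and mixed characteristic (see Langer \cite{langer}). Totaro \cite{totaro-jump} showed that the nef cone can jump in a family of terminal Fano varieties. However, Choi, Li and Zhou \cite{clz} proved that for a Fano type morphism the nef, movable and effective cones of the fibers become constant after a generically finite base change and shrinking the base. Corollary \ref{corcones} shows that their theorem has no analogue for partially ample cones, even for smooth Fano fibers.

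Here is the plan of the proof of Theorem \ref{thmmain}. We construct rational surfaces $Y_s$ and two segments of classes $M_t$ and $N_t$, $1\leq t\leq2$, with integral end points. For very general $s$, the class $M_t$ is nef for $t\leq\sqrt2$ and $N_t$ is nef for $t\geq\sqrt2$. Hence $M_t\boxtimes N_t$ is $1$-almost ample on $Y_s\times Y_s$ for all $t$. For a dense set of $s$ the first interval shrinks, and for $t$ in the resulting gap neither class is nef. The tautological divisor of a split $\PP^1$-bundle records the whole segment at once, and this gives (1). The use of split projective bundles to pass from irrational classes to integral ones goes back to Cutkosky \cite{cutkosky}, and a segment is used in a similar way in \cite[Section 10]{totaro}. For (2) we prove a general statement, Theorem \ref{thmtransfer}, which transfers the partial positivity of a polytope of classes on a complete intersection to a single divisor on a Fano manifold. The idea of adding variables to a complete intersection in order to obtain a Fano manifold appears, for derived categories, in Kiem, Kim, Lee and Lee \cite{kkll}. Our construction is a different one.

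The paper is organized as follows. Section \ref{secpre} contains definitions and basic properties. In Section \ref{seccriteria} we prove criteria for partial ampleness. In Section \ref{secfano} we construct the Fano manifolds. Theorem \ref{thmmain} is proved in Section \ref{secmain}, and Corollary \ref{corcones} and Theorem \ref{thmqnef} are proved in Section \ref{secother}.

\section{Preliminaries}\label{secpre}

This section fixes notation and states the results of \cite{totaro} that we use. Varieties are irreducible and reduced, and points of a parameter space are closed points.

\begin{divisor}
A {\it class} on a projective variety $X$ is an element of $N^1(X)_{\mathbb{R}}$. We often omit pullbacks from the notation. For classes $D_i$ on $X_i$, we write $D_1\boxtimes D_2$ for the sum of their pullbacks to $X_1\times X_2$. The hyperplane class of $\PP^a$ is denoted by $h$. Given divisors $L_j$ and a real vector $\mu=(\mu_j)$, we put $L_\mu=\sum\mu_jL_j$ and $|\mu|=\sum\mu_j$.
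\end{divisor}

\begin{bundle}
For Cartier divisors $L_0,\dots,L_p$ on $V$, let
$$\pi:\PP(L_0,\dots,L_p)\to V$$
be the bundle of rank one quotients of $\bigoplus\OO_V(L_j)$, and let $\xi$ be its tautological divisor. For $m\gg0$ the only non-zero direct images of $\OO(\pm m\xi)$ are
\begin{equation}\label{eqpush}
\pi_*\OO(m\xi)=\bigoplus_{\mu_j\geq0,\ |\mu|=m}\OO_V(L_\mu),
\qquad
R^p\pi_*\OO(-m\xi)=\bigoplus_{\mu_j\geq1,\ |\mu|=m}\OO_V(-L_\mu).
\end{equation}
If $R$ is a $\mathbb{Q}$-Cartier $\mathbb{Q}$-divisor on $V$ and every $L_j+R$ is ample, then $\xi+R$ is ample. If $V$ is smooth, the anticanonical divisor of the bundle is $(p+1)\xi-K_V-\sum L_j$.
\end{bundle}

\begin{defi}[Partial ampleness]
Let $X$ be a projective variety and let $q\geq0$ be an integer. A Cartier divisor $L$ is {\it $q$-ample} if for every coherent sheaf $\FF$ we have $H^i(X,\FF(mL))=0$ for all $i>q$ and all $m\gg0$. A class is {\it $q$-ample} if it has the form $cL+A$, where $c>0$, $L$ is a $q$-ample Cartier divisor and $A$ is an ample class. A class is {\it $q$-almost ample} if it is a limit of $q$-ample classes.
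\end{defi}

\begin{theo}[{\cite[Sections 8 and 9]{totaro}}]\label{thmtotaro}
Let $X$ be a projective variety of dimension $n\geq 1$.
\begin{enumerate}
\item[(i)] A Cartier divisor is $q$-ample if and only if its class is $q$-ample. The $q$-ample classes form an open cone.
\item[(ii)] A class $D$ is $(n-1)$-ample if and only if $-D$ is not pseudo-effective.
\item[(iii)] For a Cartier divisor on the total space of a smooth projective family with connected fibers, $q$-ampleness on the fiber is a Zariski open condition on the base.
\end{enumerate}
\end{theo}

\begin{rema}\label{rembasic}
We use the following facts freely. Fix an ample Cartier divisor $A$ on $X$.

The sum of a $q$-almost ample class and an ample class is $q$-ample. Hence $D$ is $q$-almost ample if and only if $D+\epsilon A$ is $q$-ample for all small $\epsilon>0$. Both notions are preserved by restriction to subvarieties, and every class on $X$ is $(\dim X)$-ample. By Theorem \ref{thmtotaro} (ii), a $q$-almost ample class is $q$-nef.

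Every coherent sheaf has a left resolution by finite sums of sheaves $\OO_X(-rA)$ with $r\geq0$. So it is enough to test $q$-ampleness of a Cartier divisor on these sheaves.
\end{rema}

\begin{lemm}\label{lembasic}
Let $X$, $X_1$, $X_2$ and $W$ be projective varieties.
\begin{enumerate}
\item[(i)] If $D_i$ is $q_i$-ample on $X_i$ for $i=1,2$, then $D_1\boxtimes D_2$ is $(q_1+q_2)$-ample. The same holds for almost ampleness.
\item[(ii)] Let $t>0$ and $a\geq1$. A class $D$ on $X$ is $q$-almost ample if and only if $D\boxtimes(-th)$ is $(a+q)$-almost ample on $X\times\PP^a$.
\item[(iii)] If $X\to W$ is a morphism and a class $D$ on $X$ is ample over $W$, then $D$ is $(\dim W)$-ample.
\end{enumerate}
\end{lemm}

\begin{proof}
For (iii) and the first assertion of (i), we may subtract small ample classes and multiply by an integer, and so assume that the classes are those of Cartier divisors. Then (i) follows from the K\"unneth formula and Remark \ref{rembasic}, and (iii) follows from relative Serre vanishing and the Leray spectral sequence. The second assertion of (i) follows by taking limits.

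In (ii), one implication is a special case of (i). Suppose that $D\boxtimes(-th)$ is $(a+q)$-almost ample. Take an ample class $A$ such that $D'=D+A$ is rational, and a rational number $0<t'<t$. Then $D'\boxtimes(-t'h)$ is $(a+q)$-ample. For a coherent sheaf $\FF$ on $X$, for $i>q$ and for large divisible $m$, the K\"unneth formula gives
$$H^i(X,\FF(mD'))\otimes H^a(\PP^a,\OO(-mt'))=0.$$
The second factor is non-zero, so $D'$ is $q$-ample. Since $A$ can be arbitrarily small, $D$ is $q$-almost ample.
\end{proof}

\section{Criteria for partial ampleness}\label{seccriteria}

We begin with a vanishing statement which is uniform over a compact set of classes. It is a simple variant of Fujita's vanishing theorem (cf.~\cite{kuronya}).

\begin{lemm}\label{lemuniform}
Let $L_1,\dots,L_p$ be Cartier divisors on a projective variety $X$, and let $\Pi\subset\mathbb{R}^p$ be a compact set such that $L_x$ is $q$-ample for all $x\in\Pi$. For every coherent sheaf $\FF$ there is an integer $m_0$ such that
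$$H^i(X,\FF(L_\mu))=0$$
for all $i>q$, all $m\geq m_0$ and all $\mu\in m\Pi\cap\mathbb{Z}^p$.
\end{lemm}

\begin{proof}
Choose a very ample divisor $A$ such that every $A+L_j$ is base point free. We replace the $L_j$ by $A,A+L_1,\dots,A+L_p$, and $\Pi$ by its image under $x\mapsto(-|x|,x)$. Thus we may assume that all $L_j$ are base point free.

Fix $x\in\Pi$. By compactness it is enough to prove the statement with $\Pi$ replaced by some neighborhood of $x$. Since the $q$-ample cone is open, there are $\eta\in\mathbb{Q}^p$ and $\delta>0$ such that $L_\eta$ is $q$-ample and
$$U=\{x'\in\mathbb{R}^p\mid x'_j>\eta_j+\delta\text{ for all }j\}$$
contains $x$. Choose an integer $d>0$ with $d\eta\in\mathbb{Z}^p$. For $\mu\in mU\cap\mathbb{Z}^p$, put $l=\lfloor m/d\rfloor$ and $\rho=\mu-ld\eta$. Then $\rho_j>m\delta-d|\eta_j|$, which is positive for large $m$. So it suffices to prove that, for $l\gg0$, the sheaves
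$$\FF_\rho=\FF(ldL_\eta+L_\rho),\qquad \rho\in\mathbb{Z}^p_{\geq0},$$
have no cohomology in degrees greater than $q$.

Put $n=\dim X$. For $l\gg0$ this holds for the finitely many $\rho\in\{0,\dots,n\}^p$, because $dL_\eta$ is $q$-ample. We fix such an $l$ and use induction on $|\rho|$. Suppose that $\rho_j>n$ for some $j$. Choose $n+1$ sections of $\OO_X(L_j)$ without common zero. Their Koszul complex is a bounded exact complex of locally free sheaves, so it stays exact after tensoring with $\FF_\rho$. This gives a finite left resolution of $\FF_\rho$ by sums of the sheaves $\FF_\rho(-kL_j)$, $1\leq k\leq n+1$. By induction these have no cohomology in degrees greater than $q$. Hence the same is true for $\FF_\rho$.
\end{proof}

\begin{lemm}\label{lembundle}
Let $L_0,\dots,L_p$ be Cartier divisors on a projective variety $V$, and let $\xi$ be the tautological divisor of $X=\PP(L_0,\dots,L_p)$.
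\begin{enumerate}
\item[(i)] The divisor $\xi$ is $q$-almost ample if and only if every convex combination of the $L_j$ is $q$-almost ample.
\item[(ii)] If every convex combination of the $-L_j$ is $q$-almost ample, then $-\xi$ is $(q+p)$-almost ample.
\end{enumerate}
\end{lemm}

\begin{proof}
Fix an ample Cartier divisor $A$ on $V$ such that $\xi+A$ is ample.

Suppose that all convex combinations of the $L_j$ are $q$-almost ample. Fix a rational number $\epsilon>0$ and an integer $r\geq0$. For large $m$ with $m\epsilon\in\mathbb{Z}$, formula \eqref{eqpush} gives
$$H^i\bigl(X,m(\xi+\epsilon A)-r(\xi+A)\bigr)=\bigoplus_{\mu_j\geq0,\ |\mu|=m-r}H^i\bigl(V,L_\mu+(m\epsilon-r)A\bigr).$$
The set $\{(x,\epsilon)\mid x_j\geq0,\ |x|=1\}$ has a compact neighborhood $\Pi$ such that $L_x+yA$ is $q$-ample for all $(x,y)\in\Pi$. For $m\gg0$ all the vectors $(\mu,m\epsilon-r)$ above lie in $m\Pi$. By Lemma \ref{lemuniform} the right hand side vanishes for $i>q$ and $m\gg0$. Thus $\xi+\epsilon A$ is $q$-ample, and $\xi$ is $q$-almost ample.

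Under the hypothesis of (ii), the same argument applies to
$$H^i\bigl(X,m(-\xi+\epsilon A)-r(\xi+A)\bigr)=\bigoplus_{\mu_j\geq1,\ |\mu|=m+r}H^{i-p}\bigl(V,-L_\mu+(m\epsilon-r)A\bigr).$$
This proves (ii).

Finally suppose that $\xi$ is $q$-almost ample. For rational $0<\epsilon<1$ the class $\xi+\epsilon A=(1-\epsilon)\xi+\epsilon(\xi+A)$ is $q$-ample. Let $M$ be a convex combination of the $L_j$ with rational coefficients, and let $\FF$ be a coherent sheaf on $V$. For large divisible $m$, the group $H^i(V,\FF(m(M+\epsilon A)))$ is a direct summand of $H^i(X,(\pi^*\FF)(m(\xi+\epsilon A)))$. Hence $M+\epsilon A$ is $q$-ample. Passing to limits completes the proof of (i).
\end{proof}

The next lemma reduces partial ampleness to a base locus. It is related to the theorem of Brown \cite{brown} on augmented base loci and to the restriction arguments of K\"uronya \cite{kuronya}. Here the divisor need not be big.

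\begin{lemm}\label{lembaselocus}
Let $X$ be a projective variety, $M$ a $\mathbb{Q}$-Cartier $\mathbb{Q}$-divisor on $X$, and $t>0$ a rational number. Let $G_1,\dots,G_k$ be Cartier divisors, and let $B\subset X$ be a closed subvariety containing $\bigcap_j{\rm Bs}\,|G_j|$. Suppose that for $\tau\in\mathbb{R}^k_{\geq0}$ we have
\begin{enumerate}
\item[(a)] $M-G_\tau$ is $q$-ample when $|\tau|=t$, and
\item[(b)] $(M-G_\tau)|_B$ is $q$-ample when $|\tau|\leq t$.
\end{enumerate}
Then $M$ is $q$-ample.
\end{lemm}

\begin{proof}
After multiplying $M$ and $t$ by a positive integer, we may assume that $M$ is Cartier and $t$ is an integer. We claim that for every coherent sheaf $\FF$ there is $m_0$ such that
\begin{equation}\label{eqclaim}
H^i(X,\FF(mM-G_\rho))=0
\end{equation}
for all $i>q$, all $m\geq m_0$ and all $\rho\in\mathbb{Z}^k_{\geq0}$ with $|\rho|\leq mt$. The case $\rho=0$ is the lemma.

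We use induction on the dimension of the support of $\FF$, the claim being trivial for $\FF=0$. The sheaves satisfying the claim are closed under extensions. Every coherent sheaf has a finite filtration whose quotients are non-zero ideal sheaves on closed subvarieties \cite[Tag 01YF]{stacks}. So we may assume that $\FF$ is a non-zero ideal sheaf on a closed subvariety $V$.

If $V\subset B$, the claim follows from (b) and Lemma \ref{lemuniform} applied on $B$. Otherwise, for some $j$, there is a section of $\OO_X(G_j)$ which does not vanish identically on $V$. It gives an exact sequence
$$0\to\FF(-G_j)\to\FF\to\mathcal{Q}\to0,$$
and the claim holds for $\mathcal{Q}$ by induction. Hence for large $m$, for $i>q$ and for $|\rho|<mt$, the map
$$H^i(X,\FF(mM-G_\rho-G_j))\to H^i(X,\FF(mM-G_\rho))$$
is surjective. By (a) and Lemma \ref{lemuniform}, \eqref{eqclaim} holds for large $m$ when $|\rho|=mt$. Descending induction on $|\rho|$ proves the claim.
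\end{proof}

\section{Construction of Fano manifolds}\label{secfano}

In this section we reduce the Fano case of Theorem \ref{thmmain} to a statement about complete intersections.

Let $W=\PP^{n_1}\times\cdots\times\PP^{n_k}$ with all $n_j\geq1$. Let $H_1,\dots,H_k$ be the pullbacks of the hyperplane classes, and put $H=\sum H_j$. Let $S$ be a smooth variety. For $1\leq i\leq c$, let $f_i$ be a section of $\OO(\sum_jd_{ij}H_j)$ on $W\times S$, where $(d_{i1},\dots,d_{ik})$ is a non-zero vector of nonnegative integers. Let $Z\subset W\times S$ be the zero scheme of $f_1,\dots,f_c$.

\begin{theo}\label{thmtransfer}
Suppose that every fiber $Z_s$ is a smooth variety. Let $s_0\in S$ be a point such that, for every $I\subset\{1,\dots,c\}$, the equations $f_i(\,\cdot\,,s_0)=0$ for $i\in I$ define a smooth subscheme of $W$ of codimension $\#I$. Let $D_1,\dots,D_p$ be Cartier divisors on $W$, and let $\Pi$ be the convex hull of their classes.

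Then for every sufficiently large integer $a$ there are a Zariski open neighborhood $U$ of $s_0$, a smooth projective morphism $X\to U$ whose fibers are Fano manifolds, and a Cartier divisor $L$ on $X$ with the following property. For all $s\in U$ and all $q\geq0$, the divisor $L_s$ is $(a+q)$-almost ample if and only if $D|_{Z_s}$ is $q$-almost ample for every $D\in\Pi$.
\end{theo}

\begin{proof}
We divide the proof into five steps.

\begin{step}\label{stepambient}
We construct an ambient variety and choose the numerical parameters.

For positive integers $a$ and $b$, let $P$ be the fiber product over $W\times\PP^a$ of the $k$ projective bundles
$$\PP(H_j,\underbrace{h,\dots,h}_{b}),\qquad 1\leq j\leq k.$$
Let $\lambda_j$ be the tautological divisor of the $j$-th bundle. Its homogeneous fiber coordinates are sections
$$z_j\in H^0(P,\lambda_j-H_j),\qquad y_{j1},\dots,y_{jb}\in H^0(P,\lambda_j-h).$$
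The sheaf $\OO_P(\lambda_j)$ is generated by the sections $z_jw$ and $y_{jl}x$, where $w$ runs over the coordinates of $\PP^{n_j}$ and $x$ over those of $\PP^a$. We call these sections generators of the first and of the second kind, respectively. In particular $\lambda_j$ is nef. A combination of the $\lambda_j$ with positive coefficients is ample over $W\times\PP^a$. Therefore
\begin{equation}\label{eqample}
\sum\alpha_j\lambda_j+\sum\beta_jH_j+\gamma h\ \text{ is ample if all $\alpha_j$, $\beta_j$ and $\gamma$ are positive.}
\end{equation}
We also have
$$-K_P=(b+1)\sum\lambda_j+\sum n_jH_j+(a+1-kb)h.$$
The common zero locus $\Sigma$ of all the $y_{jl}$ is a section of $P\to W\times\PP^a$. The $z_j$ vanish nowhere on $\Sigma$, so $\lambda_j|_\Sigma=H_j$.

Choose an integer $N$ such that $N+\delta_j\geq0$ for all $j$ and all $D=\sum\delta_jH_j\in\Pi$. For such $D$ we put
$$\widetilde D=\sum(N+\delta_j)\lambda_j-NH.$$
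The map $D\mapsto\widetilde D$ is affine, and $\widetilde D|_\Sigma=D$. We also put
$$G=\sum\lambda_j-h,\qquad L_0=\widetilde D_1+G,\qquad L_l=\widetilde D_l\quad(1\leq l\leq p).$$
For $0\leq l\leq p$, the divisor $R_l=\sum_{l'=0}^p(L_l-L_{l'})$ is a combination of $\lambda_1,\dots,\lambda_k$ and $h$ whose coefficients do not depend on $a$ or $b$. Let $C$ be a bound for the absolute values of these coefficients. Put $d_j=\sum_id_{ij}$ and $Q_i=\sum_jd_{ij}\lambda_j$. We fix $b\geq C+\max_jd_j$, and we let $a$ be any integer with
$$a\geq kb+C\qquad\text{and}\qquad a\geq\dim W.$$
By \eqref{eqample}, the divisors
\begin{equation}\label{eqfano}
-K_P-\sum_{i\in I}Q_i\quad(I\subset\{1,\dots,c\}),\qquad -K_P-\sum_{i=1}^cQ_i+R_l\quad(0\leq l\leq p)
\end{equation}
are ample.
\end{step}

\begin{step}\label{stepsmooth}
We construct a smooth family of complete intersections $V_s\subset P$ with $V_s\cap\Sigma=Z_s\times\PP^a$.

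Consider the products of $d_{i1}$ generators of $\lambda_1$, $d_{i2}$ generators of $\lambda_2$, and so on, in which at least one factor is of the second kind. Let $\Lambda_i\subset H^0(P,Q_i)$ be their span, and put $\Lambda=\prod_i\Lambda_i$. For $g=(g_i)\in\Lambda$ we define sections of $\OO(Q_i)$ on $P\times S$ by
$$F_i=f_i\prod_jz_j^{d_{ij}}+g_i.$$

First put $s=s_0$ and regard the $F_i$ as sections on $P\times\Lambda$. We show that their differentials are linearly independent at every common zero $(\mathbf{p},g)$. Let $J$ be the set of $j$ such that $y_{j1},\dots,y_{jb}$ all vanish at $\mathbf{p}$. Let $I$ be the set of $i$ such that $d_{ij}=0$ for all $j\notin J$.

If $i\notin I$, some element of $\Lambda_i$ does not vanish at $\mathbf{p}$. In the corresponding tangent direction the derivative of $F_i$ is non-zero and the derivatives of the other equations are zero. So a linear relation among the $dF_i$ can only involve indices $i\in I$. Now let $P_J\subset P$ be defined by $y_{jl}=0$ for all $j\in J$ and all $l$. It contains $\mathbf{p}$, it is smooth over $W$, and the $z_j$ with $j\in J$ vanish nowhere on it. For $i\in I$, every element of $\Lambda_i$ vanishes on $P_J$. Hence $F_i|_{P_J}$ is locally a unit times the pullback of $f_i(\,\cdot\,,s_0)$. By the hypothesis on $s_0$, the differentials of these restrictions are linearly independent at $\mathbf{p}$. This proves the assertion.

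Thus the common zero scheme in $P\times\Lambda$ is smooth of codimension $c$. By generic smoothness of its projection to $\Lambda$, we can fix $g$ such that the sections $F_i(\,\cdot\,,s_0)$ on $P$ have independent differentials at all their common zeros. Since $P$ is proper, the same holds for all $s$ in an open neighborhood $U$ of $s_0$. So the $F_i$ define a smooth projective family $V\to U$ inside $P\times U$. All $g_i$ vanish on $\Sigma$, and hence
$$B_s:=V_s\cap\Sigma=Z_s\times\PP^a.$$
In particular $V_s$ is non-empty. By \eqref{eqfano} and Kodaira vanishing, the sheaves $\OO_P(-\sum_{i\in I}Q_i)$ have no higher cohomology. The Koszul resolution then shows that the ideal sheaf of $V_s$ has vanishing $H^1$. Therefore $V_s$ is connected.
\end{step}

\begin{step}\label{stepfano}
We define $X$ and $L$.

Let $X=\PP(L_0,\dots,L_p)$ be the projective bundle over $V$, and let $L$ be its tautological divisor. Then $X\to U$ is smooth and projective with connected fibers, and
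$$-K_{X_s}=(p+1)(L_s+R),\qquad R=\frac{1}{p+1}\Bigl(-K_{V_s}-\sum_{l=0}^pL_l\Bigr).$$
By adjunction, $(p+1)(L_l+R)$ is the restriction of $-K_P-\sum_iQ_i+R_l$ to $V_s$, and this is ample by \eqref{eqfano}. Hence $X_s$ is a Fano manifold.

From now on we fix $s\in U$ and $q\geq0$. By Lemma \ref{lembundle} (i), $L_s$ is $(a+q)$-almost ample if and only if
\begin{equation}\label{eqall}
\text{all convex combinations of $L_0,\dots,L_p$ are $(a+q)$-almost ample on $V_s$.}
\end{equation}
\end{step}

\begin{step}\label{stepsufficient}
We assume that $D|_{Z_s}$ is $q$-almost ample for every $D\in\Pi$, and we prove \eqref{eqall}.

By taking limits, it is enough to treat convex combinations with positive rational coefficients. These have the form $\widetilde D+tG$ with $D\in\Pi$ rational and $t>0$ rational. Put $A=\sum\lambda_j+H+h$. It suffices to show that
$$M=\widetilde D+tG+\epsilon A$$
is $(a+q)$-ample on $V_s$ for every rational $\epsilon>0$.

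We apply Lemma \ref{lembaselocus} on $V_s$ with $G_j=\lambda_j-h$. The sections $y_{jl}$ show that $\bigcap_j{\rm Bs}\,|G_j|\subset B_s$. For $\tau\in\mathbb{R}_{\geq0}^k$ with $|\tau|\leq t$ we have
$$M-G_\tau=\widetilde D+\sum(t-\tau_j)\lambda_j-(t-|\tau|)h+\epsilon A.$$
If $|\tau|=t$, the coefficients of $h$ and of all $\lambda_j$ in this class are positive. By \eqref{eqample} the class is ample over $W$. Since $a\geq\dim W$, it is $(a+q)$-ample on $V_s$ by Lemma \ref{lembasic} (iii). This is condition (a) of Lemma \ref{lembaselocus}.

The restriction of $M-G_\tau$ to $B_s=Z_s\times\PP^a$ is
$$\Bigl(D+\sum(t-\tau_j)H_j+2\epsilon H\Bigr)\Big|_{Z_s}\boxtimes(\epsilon-t+|\tau|)h.$$
The first factor is the sum of a $q$-almost ample class and an ample class, so it is $q$-ample. The second factor is $a$-ample. Condition (b) now follows from Lemma \ref{lembasic} (i). Hence $M$ is $(a+q)$-ample on $V_s$.
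\end{step}

\begin{step}\label{stepnecessary}
Finally we assume \eqref{eqall}, and we prove that $D|_{Z_s}$ is $q$-almost ample for every $D\in\Pi$.

For $0<t<1$, the class $(1-t)\widetilde D+tL_0$ is a convex combination of $L_0,\dots,L_p$. So its restriction to $B_s$, which is
$$\bigl((1-t)D+tD_1+tH\bigr)\big|_{Z_s}\boxtimes(-th),$$
is $(a+q)$-almost ample. By Lemma \ref{lembasic} (ii) the first factor is $q$-almost ample. Letting $t$ tend to $0$ gives the assertion.
\end{step}
\end{proof}

\section{Proof of the main result}\label{secmain}

We first define a family of surfaces and state Proposition \ref{propsegment}. We then deduce Theorem \ref{thmmain} from it, and we prove the proposition at the end of the section.

Let $C\subset\PP^2$ be a smooth cubic in Weierstrass form. We take its flex $o$ on the line $w_0=0$ as the origin of the group law. Choose points $p_1,\dots,p_9\in C$ which are linearly independent over $\mathbb{Z}$, and put
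$$S=C\setminus\{o,p_1,\dots,p_9\}.$$
For $s\in S$ put $p_{10}=s$, and let $Y_s$ be the blow-up of $\PP^2$ at $p_1,\dots,p_{10}$. These surfaces form a smooth projective family $Y\to S$. Let $\ell$ be the pullback of a line, let $E_1,\dots,E_{10}$ be the exceptional divisors, and let $\Gamma$ be the strict transform of $C$. Then $\Gamma\sim3\ell-\sum E_i\sim-K_{Y_s}$ and $\Gamma^2=-1$. Define divisors on $Y$ by
$$u=9\ell-2E_1-E_2-3(E_3+\cdots+E_{10}),\qquad v=E_9-E_{10}.$$
On every fiber we have
\begin{equation}\label{eqnumbers}
u^2=4,\quad v^2=-2,\quad u\cdot v=u\cdot\Gamma=v\cdot\Gamma=0,\quad u\cdot\ell=9,\quad v\cdot\ell=0.
\end{equation}
Put $Z=Y\times_SY$. For $1\leq t\leq2$ we define
$$M_t=u+tv,\qquad N_t=tu+2v,\qquad D_t=M_t\boxtimes N_t.$$
The $D_t$ are the convex combinations of the Cartier divisors $D_1$ and $D_2$ on $Z$.

\begin{prop}\label{propsegment}
There are subsets $T\subset T'\subset S$, with $T'$ countable and $T$ dense in the Euclidean topology, such that the following hold.
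\begin{enumerate}
\item[(i)] If $s\notin T'$, then $D_t$ is $1$-almost ample on $Z_s$ for all $1\leq t\leq2$.
\item[(ii)] If $s\in T$, then there are a rational number $1<t<2$ and curves $C_1,C_2\subset Y_s$ such that $-D_t$ is ample on $C_1\times C_2$. In particular $D_t$ is not $1$-almost ample on $Z_s$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thmmain}]
We prove (1). Let $\xi$ be the tautological divisor of the bundle $\PP(D_1,D_2)$ over $Z$. Put
$$X=\PP(D_1,D_2)\times\PP^{q-1},\qquad L=\xi\boxtimes(-h),$$
where the second factor is omitted if $q=1$. The fibers of $X\to S$ have dimension $q+4$. By Lemma \ref{lembasic} (ii) and Lemma \ref{lembundle} (i), $L_s$ is $q$-almost ample if and only if every $D_t$ is $1$-almost ample on $Z_s$. By Proposition \ref{propsegment}, the set of $s$ for which this fails contains $T$ and is contained in $T'$.

We prove (2). Write $p_i=(1:a_i:b_i)$ for $1\leq i\leq10$. The $a_i$ and $b_i$ are regular functions on $S$. The surface $Y_s$ is defined in $\PP^2\times(\PP^1)^{10}$ by the ten equations
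$$(w_1-a_iw_0)\sigma_i=(w_2-b_iw_0)\sigma'_i,$$
where $(\sigma_i:\sigma_i')$ are coordinates on the $i$-th copy of $\PP^1$. Any subset of these equations defines the product of the blow-up of $\PP^2$ at the corresponding points with the remaining copies of $\PP^1$. This is smooth of the expected codimension. The hyperplane classes of the factors restrict to $\ell$ and $\ell-E_i$, and these generate ${\rm Pic}\,Y_s$.

Consequently $Z\subset W\times S$ with $W=(\PP^2\times(\PP^1)^{10})^2$ satisfies the hypotheses of Theorem \ref{thmtransfer} at every $s_0\in S$, and on the fibers $D_1$ and $D_2$ are restrictions of fixed Cartier divisors on $W$. For $q$ sufficiently large we apply that theorem with $a=q-1$. We obtain a smooth family of Fano manifolds $X\to U$ over a non-empty Zariski open subset $U\subset S$, and a Cartier divisor $L$ such that $L_s$ is $q$-almost ample if and only if every $D_t$ is $1$-almost ample on $Z_s$. The set of $s\in U$ for which this fails contains $T\cap U$ and is contained in $T'$.
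\end{proof}

It remains to prove the proposition. We use the classical method of restricting line bundles to an anticanonical curve (see, for example, Harbourne \cite{harbourne}).

\begin{proof}[Proof of Proposition \ref{propsegment}]
Let $\alpha=d\ell-\sum m_iE_i$ be an integral class on $Y_s$ with $\alpha\cdot\Gamma=0$, that is, with $3d=\sum m_i$. Then
\begin{equation}\label{eqperiod}
\OO_{Y_s}(\alpha)|_\Gamma\simeq\OO_\Gamma\quad\Longleftrightarrow\quad\sum_{i=1}^{10}m_ip_i=o\ \text{ in the group }C.
\end{equation}
Let $T'$ be the set of $s\in S$ such that $p_1,\dots,p_9,s$ are linearly dependent over $\mathbb{Z}$. Each such $s$ has a non-zero multiple in the group generated by $p_1,\dots,p_9$, so $T'$ is countable.

\begin{stepb}\label{stepnef}
Let $s\notin T'$. We show that every class $e$ on $Y_s$ with $e\cdot\Gamma=0$, $e^2\geq0$ and $e\cdot\ell>0$ is nef.

By the Hodge index theorem, $e$ has nonnegative intersection with every effective divisor of nonnegative self-intersection. So it is enough to consider a curve $R\neq\Gamma$ with $R^2<0$. We have $\Gamma\cdot R\geq0$, and adjunction gives $R^2\geq\Gamma\cdot R-2$. Hence $\Gamma\cdot R$ is $0$ or $1$.

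If $\Gamma\cdot R=0$, then $R$ is disjoint from $\Gamma$. By \eqref{eqperiod} and the independence of $p_1,\dots,p_{10}$, the class of $R$ is zero, which is absurd. So $\Gamma\cdot R=1$ and $R^2=-1$. Then $(R+\Gamma)^2=0$, and therefore
$$e\cdot R=e\cdot(R+\Gamma)\geq0.$$
\end{stepb}

\begin{stepb}\label{stepgeneral}
We prove (i).

Let $s\notin T'$. By \eqref{eqnumbers}, $M_t$ and $N_t$ are orthogonal to $\Gamma$, they have positive intersection with $\ell$, and
\begin{equation}\label{eqsquares}
M_t^2=4-2t^2,\qquad N_t^2=4t^2-8.
\end{equation}
Since $\ell$ is nef, neither $-M_t$ nor $-N_t$ is pseudo-effective. So $M_t$ and $N_t$ are $1$-ample by Theorem \ref{thmtotaro} (ii). By Step \ref{stepnef}, $M_t$ is nef if $t\leq\sqrt2$, and $N_t$ is nef if $t\geq\sqrt2$. In either case $D_t$ is $1$-almost ample by Lemma \ref{lembasic} (i).
\end{stepb}

\begin{stepb}\label{steproots}
We define $T$, and we show that for $s\in T$ some effective divisor on $Y_s$ has negative intersection with $M_{\sqrt2}$.

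The Pell equation $y^2-2x^2=1$ has infinitely many solutions in positive integers. For each solution put $\alpha=xu+yv$. By \eqref{eqnumbers} and $y>\sqrt2\,x$, we have
$$\alpha^2=-2,\qquad\alpha\cdot\Gamma=0,\qquad\alpha\cdot\ell>0,\qquad\alpha\cdot M_{\sqrt2}=4x-2\sqrt2\,y<0.$$
Let $T_\alpha$ be the set of $s\in S$ such that $\OO_{Y_s}(\alpha)|_\Gamma$ is trivial, and let $T$ be the union of the $T_\alpha$. The coefficient $m_{10}$ of $\alpha$ is $3x+y$. By \eqref{eqperiod}, $T_\alpha$ is contained in $T'$, and it is the intersection of $S$ with a coset of the group of $(3x+y)$-torsion points of $C$. Since $3x+y$ is unbounded, $T$ is dense in $S$ for the Euclidean topology.

Let $s\in T_\alpha$. We have an exact sequence
$$0\to\OO_{Y_s}(\alpha-\Gamma)\to\OO_{Y_s}(\alpha)\to\OO_\Gamma\to0.$$
Serre duality and $\alpha\cdot\ell>0$ give
$$h^2(\alpha-\Gamma)=h^0(-\alpha)=0,\qquad h^2(\alpha)=h^0(-\Gamma-\alpha)=0.$$
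By the first equality $H^1(Y_s,\alpha)$ surjects onto $H^1(\Gamma,\OO_\Gamma)\neq0$. The Riemann--Roch formula gives $\chi(\alpha)=1+(\alpha^2+\alpha\cdot\Gamma)/2=0$. Hence $h^0(\alpha)=h^1(\alpha)\geq1$, and $\alpha$ is the class of an effective divisor.
\end{stepb}

\begin{stepb}\label{stepspecial}
Finally we prove (ii).

Let $s\in T$. By Step \ref{steproots} there is a curve $C_1\subset Y_s$ with $M_{\sqrt2}\cdot C_1<0$. Choose a rational number $1<t<\sqrt2$ so close to $\sqrt2$ that $M_t\cdot C_1<0$. By \eqref{eqsquares} we have $N_t^2<0$, so $N_t$ is not nef. Hence there is a curve $C_2$ with $N_t\cdot C_2<0$. Then $-D_t$ is ample on $C_1\times C_2$. So $D_t$ is not $1$-nef, and by Remark \ref{rembasic} it is not $1$-almost ample.
\end{stepb}
\end{proof}

\section{Proof of other results}\label{secother}

We close the paper with the proofs of Corollary \ref{corcones} and Theorem \ref{thmqnef}.

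\begin{proof}[Proof of Corollary \ref{corcones}]
Take $X\to S$ and $L$ as in Theorem \ref{thmmain} (2). Since the fibers are Fano manifolds, the spaces $N^1(X_s)_{\mathbb{R}}=H^2(X_s,\mathbb{R})$ form a local system, and the classes of the $L_s$ form a flat section of it. Every disc in $S$ contains a point where this section lies in the closure of the $q$-ample cone and a point where it does not. So the $q$-ample cone is not constant on any disc.

The number $\epsilon(s)$ is zero if and only if $L_s$ is $q$-almost ample. Let $\delta>0$ be rational. By Theorem \ref{thmtotaro} (iii), the set of $s$ such that $L_s-\delta K_{X_s}$ is $q$-ample is Zariski open, and it is non-empty. Hence $\epsilon(s)>\delta$ for only finitely many $s$. On the other hand, $\epsilon(s)>0$ for infinitely many $s$. Therefore $\epsilon(s)$ takes infinitely many values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmqnef}]
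We use the notation of Section \ref{secmain}. Let $\xi$ be the tautological divisor of $\pi:\PP(-D_1,-D_2)\to Z$, and put
$$X=\PP(-D_1,-D_2)\times\PP^{q-2},\qquad L=(-\xi)\boxtimes(-h),$$
where the second factor is omitted if $q=2$. The fibers of $X\to S$ have dimension $q+3$.

Let $s\notin T'$. By Proposition \ref{propsegment} (i) and Lemma \ref{lembundle} (ii), $-\xi$ is $2$-almost ample on the fiber over $s$. By Lemma \ref{lembasic} (i), $L_s$ is $q$-almost ample, and hence it is $q$-nef.

Let $s\in T$, and take $t$, $C_1$ and $C_2$ as in Proposition \ref{propsegment} (ii). Then $-D_{t'}$ is ample on $C_1\times C_2$ for all $t'$ in a closed interval around $t$. Put $F=\pi^{-1}(C_1\times C_2)$. In the first formula of \eqref{eqpush} for $F\to C_1\times C_2$, a positive proportion of the summands have class $-mD_{t'}$ with $t'$ in this interval. By Lemma \ref{lemuniform} with $q=0$ and the Riemann--Roch formula, there is a constant $c>0$ such that each of these summands has at least $cm^2$ independent sections for $m\gg0$. Thus $\xi$ is big on the threefold $F$. It follows that $-L_s$ is big on $F\times\PP^{q-2}$, which has dimension $q+1$. So $L_s$ is not $q$-nef.

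The set of $s$ for which $L_s$ is not $q$-nef therefore contains $T$ and is contained in $T'$.
\end{proof}

\end{document}
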